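\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}

\title[Liouville theorem for $k$-Hessian equations]{Liouville theorem for $k$-Hessian equations with a source term depending on the function and its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of the Liouville theorem for $\sigma_k(-\nabla^2v)=v^p|\nabla v|^q$ in $\R^n$, where $2\le k<n/2$ and $0\le q<2k$. The theorem holds in the same range on every complete manifold of nonnegative sectional curvature. On the critical curve we classify the solutions which attain their maximum. The proof combines a differential identity with a two-point maximum principle.
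\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
\sigma_k(-\nabla^2v)=v^p|\nabla v|^q,\qquad v>0,
\end{equation}
with $p\in\R$ and $0\le q<2k$. Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues, and $|\nabla v|^0=1$. A \emph{solution} is a positive $C^2$ function satisfying \eqref{eq} such that $-\nabla^2v$ lies in the closure of $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

If $k=1$ and $q=0$, Gidas and Spruck \cite{GS} showed that there is no solution in $\R^n$ for $1<p<\frac{n+2}{n-2}$, and Caffarelli, Gidas and Spruck \cite{CGS} classified the solutions for $p=\frac{n+2}{n-2}$.

If $k=1$ and $q>0$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} found the exact range in which radial solutions exist, and proved a Liouville theorem in a part of its complement. Ma and Wu \cite{MW} reached the radial threshold for $q\le\frac1{n-1}$, and Lu \cite{Lu} for a larger interval of $q$. Wu, Yan and Zhu settled the remaining cases in \cite{WYZ1} and treated the critical curve in \cite{WYZ2}. The outcome is the following.

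\begin{theorem}[\cite{BGV,WYZ1}]\label{old1}
Let $k=1$, $n\ge3$, $p\ge0$, $0<q<2$ and $p+q>1$. Then \eqref{eq} has a nonconstant solution in $\R^n$ if and only if $q<1$ and
\[
p(n-2)+q(n-1)\ge n+\frac{2-q}{1-q}.
\]
\end{theorem}

If $k\ge2$ and $q=0$, Phuc and Verbitsky \cite{PV} and Ou \cite{Ou} proved nonexistence up to $p=\frac{nk}{n-2k}$. Dai, Fu, Gui and Qin \cite{DFGQ} recently closed the remaining gap, and also obtained classification results at the critical exponent.

\begin{theorem}[\cite{PV,Ou,DFGQ}]\label{old2}
Let $q=0$, $n>2k$ and $p>0$. Then \eqref{eq} has a solution in $\R^n$ if and only if $p\ge\frac{k(n+2)}{n-2k}$.
\end{theorem}

Two questions remain for $k\ge2$. What is the threshold when $q>0$, where the variational structure of the equation is lost? Does the Liouville theorem survive on curved spaces, where the linearized operator is no longer in divergence form? As far as we know both were open. Our first result answers them.

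\begin{theorem}\label{main}
Let $M$ be a complete connected $n$-manifold with nonnegative sectional curvature, and let $2\le k<n/2$, $p\in\R$, $0\le q<2k$. Assume that either $q\ge k$, or $q<k$ and
\begin{equation}\label{sub}
p(n-2k)+q(n-k)<k\Big(n+\frac{2k-q}{k-q}\Big).
\end{equation}
Then every solution of \eqref{eq} on $M$ is constant. If $q<k$ and \eqref{sub} fails, then \eqref{eq} has a nonconstant radial solution in $\R^n$.
\end{theorem}

No bound on $v$ or on its derivatives is assumed. For $q=0$ constants are not solutions, so the conclusion is nonexistence. The second result concerns the critical curve. Throughout the paper we write
\[
\tau=\frac nk-2,\quad \ell=p+q-k,\quad \alpha=\frac{\ell}{2k-q},\quad c_0=\binom{n-1}{k-1},
\]
and $\beta=\frac{2k-q}{k-q}$ when $q<k$.

\begin{theorem}\label{crit}
Let $M$ and $k$ be as above, let $0\le q<k$, and assume that the two sides of \eqref{sub} are equal. If \eqref{eq} has a nonconstant solution $v$ on $M$ which attains its maximum, then $M$ is isometric to $\R^n$, and for some $a>0$ and $x_0\in\R^n$,
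\[
v(x)=a\,U(a^\alpha|x-x_0|),\qquad U(r)=(1+Kr^\beta)^{-\tau/\beta},
\]
where $K=\tau^{-1}\big(c_0(\tau+\beta)\big)^{-1/(k-q)}$.
\end{theorem}

This covers all solutions which tend to zero at infinity. We do not remove the assumption that the maximum is attained, and we do not treat $q\ge2k$.

Our differential identity involves a matrix of the same form as one used by Ma and Wu \cite{MW}. They compare the Hessian with a multiple of $\diag(S,Q,\dots,Q)$ instead of a multiple of the identity. The first axis is the direction of $\nabla v$, and the constants $S,Q$ are read off from the radial solution. Here $S$ and $Q$ are functions of the level of $v$, and their choice is again what gives the identity a sign. Since we cannot integrate by parts, the identity is used in a maximum principle, as in \cite{Lu,WYZ1} for $k=1$.

Two difficulties are new for $k\ge2$. First, the level sets may be far from umbilic, which leads to the additional condition \eqref{C3}. Second, the linearized operator may degenerate where $v$ is concave along its gradient, and there the good terms do not absorb the errors from a cut-off function. We therefore compare the values of $v$ at two points a definite distance apart, which bounds the Hessian at one of them from above. The comparison of gradients with radial models goes back to Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}. For two-point functions on manifolds we follow Andrews and Clutterbuck \cite{AC} and Andrews and Xiong \cite{AX}.

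Section \ref{identity} contains the differential identities. Section \ref{conditions} gives conditions on $S$ and $Q$ under which the main one has a sign. In Section \ref{young} we prove a gradient estimate by Young's inequality, and then the two-point comparison. In Section \ref{proofs} we choose the radial profiles and prove the theorems.

\section{Differential identity}\label{identity}

From now on $2\le k<n/2$, and all manifolds are complete, connected, of dimension $n$ and of nonnegative sectional curvature. If $v$ is a solution and $a>0$, then $v/a$ is a solution for the metric multiplied by $a^{2\alpha}$.

We use the following standard facts; see \cite{CNS,Wang}. The cone $\Gamma_k$ is open and convex, $\sigma_k$ vanishes on its boundary, and $\sigma_k^{1/k}$ is concave in it. If $A\in\Gamma_k$ and $A'\ge A$, then $A'\in\Gamma_k$ and $\sigma_k(A')\ge\sigma_k(A)$, with equality only for $A'=A$. For $\lambda\in\Gamma_k$ the numbers $F_i=\partial\sigma_k/\partial\lambda_i$ are positive, and $F_i\ge F_j$ if $\lambda_i\le\lambda_j$. Also $\mu=(\lambda_2,\dots,\lambda_n)\in\Gamma_{k-1}$. Put $s_j=\sigma_j(\mu)$ and $\omega=s_k/s_{k-1}$, so that
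\[
F_1=s_{k-1},\qquad \sigma_k(\lambda)=F_1(\omega+\lambda_1).
\]
The inequalities of Newton and Maclaurin give
\begin{gather}
(k+1)\frac{s_{k+1}}{s_{k-1}}\le\frac{k(n-k-1)}{n-k}\,\omega^2,\qquad
s_{k-1}\le c_0\Big(\frac{s_1}{n-1}\Big)^{k-1},\label{N1}\\
s_{k-1}\ge c_0\Big(\frac{\omega}{\tau+1}\Big)^{k-1}\quad\text{if }\omega>0.\label{N2}
\end{gather}
Equality holds when the $\mu_i$ are equal. Finally,
\begin{equation}\label{SQ}
\sigma_k(S,Q,\dots,Q)=c_0Q^{k-1}\big(S+(\tau+1)Q\big),
\end{equation}
and if $Q$ and this number are positive, then $(S,Q,\dots,Q)\in\Gamma_k$.

Where $\nabla v\ne0$, a solution has $-\nabla^2v\in\Gamma_k$, so it is smooth there by \cite[Lemma 17.16]{GT}.

\subsection{The distance function}
Let $x\ne y$, and let $\gamma:[0,d]\to M$ be a minimizing geodesic from $x$ to $y$. Identify the tangent spaces along $\gamma$ by parallel transport, put $e=\gamma'$, and let $\perp$ denote the projection onto $e^\perp$. Define $\tilde d(\exp_x\xi,\exp_y\eta)$ as the length of the curve
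\[
t\mapsto\exp_{\gamma(t)}\big((1-t/d)\xi+(t/d)\eta\big).
\]
Then $\tilde d$ is smooth near $(x,y)$ and touches the distance function from above at $(x,y)$. By the variation formulas, at that point
\begin{equation}\label{dist}
\nabla\tilde d=(-e,e),\qquad \nabla^2\tilde d\big((\xi,\eta),(\xi,\eta)\big)\le\frac{|\eta^\perp-\xi^\perp|^2}{d}.
\end{equation}
In particular $d(o,\cdot)^2$ is touched from above at every point by a smooth function with Hessian at most $2I$ and gradient of length $2d(o,\cdot)$. At extremal points we use these functions in place of the distance, as in \cite{Ca}.

For a function $\varphi(r)$ with $\varphi'<0$, write
\[
\sigma_k[\varphi]=\sigma_k\big(-\varphi'',|\varphi'|/r,\dots,|\varphi'|/r\big).
\]

\begin{lemma}\label{test}
Let $v$ be a solution. If $v-\varphi(d(o,\cdot))$ has a local minimum at $x$, where $r=d(o,x)>0$ and $\varphi'(r)<0$, then $\sigma_k[\varphi](r)\ge v(x)^p|\varphi'(r)|^q$.
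\end{lemma}

\begin{proof}
The function $v-\varphi(\tilde d(o,\cdot))$ also has a local minimum at $x$. So $|\nabla v|=|\varphi'|>0$ there, and \eqref{dist} gives $-\nabla^2v\le\diag(-\varphi'',|\varphi'|/r,\dots,|\varphi'|/r)$.
\end{proof}

\subsection{The logarithmic gradient}
At a point where $\nabla v\neq0$, put
\[
h=\frac{|\nabla v|}{v},\qquad \nu=\frac{\nabla v}{|\nabla v|},\qquad B=-\frac{v\nabla^2v}{|\nabla v|^2},\qquad z=\sigma_k(B)=v^\ell h^{q-2k},
\]
and let $F=(F^{ij})$ be the derivative of $\sigma_k$ at $B$. Then
\begin{equation}\label{grad}
\nabla\log h=-h(B\nu+\nu),\qquad F^{ij}(\log v)_{ij}=-h^2\big(kz+\langle F\nu,\nu\rangle\big).
\end{equation}
Differentiating \eqref{eq} in the direction $\nu$ gives
\[
F^{ij}v_{ijl}\nu_l=-|\nabla v|h^2z\big(p-q\langle B\nu,\nu\rangle\big).
\]
Commuting the derivatives in $F^{ij}(\log|\nabla v|)_{ij}$ produces the curvature term $F^{ij}\langle R(e_i,\nu)\nu,e_j\rangle$, which is nonnegative. Hence
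\begin{equation}\label{bochner}
\begin{aligned}
h^{-2}F^{ij}(\log h)_{ij}\ge{}&\tr(FB^2)-2\langle FB\nu,B\nu\rangle+\langle F\nu,\nu\rangle\\
&+z\big(k-p+q\langle B\nu,\nu\rangle\big).
\end{aligned}
\end{equation}

\subsection{Parallel level sets}
Let $V(r)>0$ be smooth on an interval, with $V'<0$, and put
\[
g=-V',\qquad S=g',\qquad f=V^pg^q.
\]
Given $C^1$ functions $\kappa_2(r),\dots,\kappa_n(r)$, define
\begin{equation}\label{E}
\mu_i=g\kappa_i,\qquad \lambda=(S,\mu_2,\dots,\mu_n),\qquad E=\sigma_k(\lambda)-f.
\end{equation}
If $\rho$ is a distance function whose level sets have principal curvatures $\kappa_i$, then $\lambda$ lists the eigenvalues of $-\nabla^2V(\rho)$. In $\R^n$ these curvatures satisfy $\kappa_i'=-\kappa_i^2$.

Consider a point at which $\lambda\in\Gamma_k$, $E=0$, and $\kappa_i'=-\vartheta\kappa_i^2$ for all $i$ with one number $\vartheta$. There
\[
gE'=F_1gg''+S\sum_{i\ge2}F_i\mu_i-\vartheta\sum_{i\ge2}F_i\mu_i^2-gf'.
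\]
We also have
\[
\sum_{i\ge2}F_i\mu_i=kf-SF_1,\qquad \sum_{i\ge2}F_i\mu_i^2=s_1f-(k+1)s_{k+1}-kSs_k.
\]
With $\zeta=f/F_1=\omega+S$, this gives the main identity
\begin{equation}\label{id}
-\frac{gE'}{F_1}=\vartheta\mathcal N+H(\zeta),
\end{equation}
where
\begin{align*}
\mathcal N&=\frac1{F_1}\sum_{i\ge2}F_i\mu_i^2=s_1\zeta-(k+1)\frac{s_{k+1}}{s_{k-1}}-kS(\zeta-S),\\
H(\zeta)&=S^2-gg''+\Big(\frac{gf'}{f}-kS\Big)\zeta.
\end{align*}

\section{Conditions}\label{conditions}

We want the right side of \eqref{id} to be positive for all $\mu$ when $\vartheta$ is close to $1$. We ask that there be a smooth function $\kappa(r)>0$ such that, with $Q=g\kappa$,
\begin{gather}
\sigma_k(S,Q,\dots,Q)=f,\label{C1}\\
\kappa'+\kappa^2>0,\label{C2}\\
gg''<\frac{n}{n-k}\,(g')^2.\label{C3}
\end{gather}
A radial solution in $\R^n$ satisfies \eqref{C1} with $\kappa=1/r$, and equality holds in \eqref{C2}. The function $r^{-\tau}$ gives equality in \eqref{C3}. When $\ell>0$, the three conditions and the next lemma are invariant under $V(r)\mapsto aV(a^\alpha r)$.

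\begin{lemma}\label{flow}
Assume \eqref{C1}--\eqref{C3} on a compact interval $J$. There is $\delta>0$ with the following property. Let $\frac1{1+\delta}\le\vartheta\le1$, and let $\kappa_i'=-\vartheta\kappa_i^2$ on $[r',r'']\subset J$. If $\lambda\in\Gamma_k$ and $E\ge0$ at $r''$, then $\lambda\in\Gamma_k$ and $E>0$ on $[r',r'')$.
\end{lemma}

\begin{proof}
It is enough to show that $E'<0$ at every point where $\lambda\in\Gamma_k$ and $E=0$. Indeed $E$ then becomes and stays positive as $r$ decreases, and $\lambda$ cannot reach $\partial\Gamma_k$ while $\sigma_k(\lambda)\ge f>0$.

At such a point, \eqref{SQ} and \eqref{C1} give
\[
F_1(\omega+S)=f=c_0Q^{k-1}\bar\zeta,\qquad \bar\zeta:=S+(\tau+1)Q.
\]
If $F_1<c_0Q^{k-1}$, then $\omega>(\tau+1)Q$, which contradicts \eqref{N2}. So $F_1\ge c_0Q^{k-1}$ and $0<\zeta\le\bar\zeta$. By \eqref{N1}, $s_1\ge(n-1)Q$ and
\[
\mathcal N+H(\zeta)\ge\Xi(\zeta):=(n-1)Q\zeta-\frac{k(n-k-1)}{n-k}(\zeta-S)^2-kS(\zeta-S)+H(\zeta).
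\]
The function $\Xi$ is concave, so we only have to check the two endpoints. By \eqref{C3},
\[
\Xi(0)=\frac n{n-k}S^2-gg''>0.
\]
Next take all $\kappa_i=\kappa$, and call the corresponding value $\bar{\mathcal N}>0$. For this choice $\zeta=\bar\zeta$ and equality holds in \eqref{N1}, so $\Xi(\bar\zeta)=\bar{\mathcal N}+H(\bar\zeta)$. Moreover $E\equiv0$ for this choice, and \eqref{id} with $\vartheta=-\kappa'/\kappa^2$ gives $H(\bar\zeta)=\kappa'\bar{\mathcal N}/\kappa^2$. By \eqref{C2},
\[
\Xi(\bar\zeta)=\Big(1+\frac{\kappa'}{\kappa^2}\Big)\bar{\mathcal N}>0.
\]
Thus $\Xi\ge c>0$ and $|H|\le C$ for $r\in J$ and $0\le\zeta\le\bar\zeta$. The right side of \eqref{id} is therefore at least $\vartheta c-(1-\vartheta)C$, which is positive if $\delta$ is small.
\end{proof}

\section{Young inequality and two-point comparison}\label{young}

We begin with a rough estimate, in the manner of \cite{CY,CW}.

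\begin{lemma}\label{CY}
Let $v$ be a solution near $\overline{B_R(o)}$. There is $C=C(n,k,p,q)$ such that
\[
h(o)\le\frac CR\quad\text{if }\ell\le0,\qquad\quad h(o)\le\frac CR+C\sup_{B_R(o)}v^\alpha\quad\text{if }\ell>0.
\]
\end{lemma}

\begin{proof}
Let $\phi=1-d(o,\cdot)^2/R^2$. We may assume $h(o)>0$. We work at a maximum point of $\phi h$ in $B_R(o)$, and put $\varepsilon=1/(R\phi h)$ there. If $\varepsilon\ge\varepsilon_0$, where $\varepsilon_0\le1/4$ is a small constant chosen below, we are done. Assume $\varepsilon<\varepsilon_0$. The conditions for a maximum and \eqref{grad} give
\[
|B\nu+\nu|\le2\varepsilon,\qquad \nabla^2\log h\le6\varepsilon^2h^2I.
\]
Let $\lambda_1$ be the smallest eigenvalue of $B$. Then $\lambda_1\le-1+2\varepsilon$, and $F_1$ is the largest eigenvalue of $F$. By Young's inequality,
\[
2\langle FB\nu,B\nu\rangle-\langle F\nu,\nu\rangle\le(1+C\varepsilon)F_1\le F_1\lambda_1^2+C'\varepsilon F_1.
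\]
With $\zeta=z/F_1$, the Cauchy--Schwarz inequality gives
\[
\sum_{i\ge2}F_i\lambda_i^2\ge\frac{(kz-\lambda_1F_1)^2}{(n-1)F_1}\ge\frac{(k\zeta+\frac12)^2}{n-1}F_1.
\]
Inserting these in \eqref{bochner} and dividing by $F_1$, we find
\[
\frac{(k\zeta+\frac12)^2}{n-1}\le\ell\zeta+C\varepsilon(1+\zeta).
\]
For small $\varepsilon_0$, Young's inequality turns this into $\ell\zeta\ge\frac1{8(n-1)}$. This is impossible if $\ell\le0$. If $\ell>0$, note that $\omega=\zeta-\lambda_1\ge\frac12$, so that $F_1\ge c$ by \eqref{N2}. Then $z=\zeta F_1\ge c$, which means $h\le Cv^\alpha$.
\end{proof}

For the rest of this section $\ell>0$. By Lemma \ref{CY} there is $C_0$ such that
\begin{equation}\label{C0}
|\nabla v(x)|\le C_0v(x)\quad\text{for every solution $v\le1$ in }B_2(x).
\end{equation}

We call $V\in C^1((r_0,r_1])$, where $-\infty\le r_0<r_1<\infty$, a \emph{barrier} if:
\begin{itemize}
\item $g=-V'>0$, $V(r_1)=0$, and $V(r)\to1$ as $r\to r_0$;
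\item for some $s_0\in(0,1)$, we have $g\ge2C_0V$ where $V\le s_0$, while $V$ is smooth and satisfies \eqref{C1}--\eqref{C3} where $V\ge s_0$.
\end{itemize}
For $a>1$ let $V_a(r)=aV(a^\alpha r)$, and let $\rho_a:[0,1]\to\R$ be its inverse. The derivative $\rho_a'(s)$ is negative and continuous in $(a,s)$.

\begin{proposition}\label{two}
Let $V$ be a barrier. Then the following holds for every $a>1$.
\begin{itemize}
\item[$(*_a)$] For each $\varepsilon>0$ and all sufficiently large $R$, every solution $v\le1$ in a ball $B_R(y)$ of any manifold satisfies
\[
\rho_a(v(y))-\rho_a(v(x))\le d(x,y)+\varepsilon\quad\text{for all }x\in B_R(y).
\]
\end{itemize}
\end{proposition}

\begin{proof}
The inequality is trivial when $d(x,y)\ge R_a:=\rho_a(0)-\rho_a(1)$.

\emph{Step 1: choice of $a$.} As $a\to\infty$, $\rho_a'\to0$ uniformly on $[0,1]$. So $(*_a)$ holds for large $a$ by \eqref{C0}. Suppose that it fails for some $a>1$, and let $a_*$ be the supremum of such $a$. Fix $a_1\in(1,a_*)$ with $s_0<1/a_1$, and take $\delta$ from Lemma \ref{flow} for $J=\{s_0\le V\le1/a_1\}$. Choose $a_1\le a\le a_*<a'$ such that $(*_a)$ fails and
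\begin{equation}\label{close}
|\rho_a'|\le(1+\delta/2)|\rho_{a'}'|\quad\text{on }[0,1].
\end{equation}
In the rest of the proof $g,S,f$ refer to $V_a$. Lemma \ref{flow} holds for $V_a$ on $J_a=a^{-\alpha}J$ with the same $\delta$.

\emph{Step 2: the two points.} There are $\varepsilon>0$, $R_j\to\infty$, and solutions $v_j\le1$ in balls $B_{R_j}(o_j)$, which violate the inequality in $(*_a)$ with $y=o_j$. We drop the index $j$, write $o(1)$ for quantities tending to zero with $1/j$, and put $\rho=\rho_a(v)$. Let $(x,y)$ be a maximum point of
\[
\rho(y)-\rho(x)-d(x,y)-P(y),\qquad P=16R_a\frac{d(o,\cdot)^2}{R^2},
\]
over $x,y\in\overline{B_{R/2}(o)}$. The maximum exceeds $\varepsilon$. Hence $d:=d(x,y)<R_a$ and $d(o,y)<R/4$, so both points are interior. Put $r_x=\rho(x)$ and $r_y=\rho(y)$. By $(*_{a'})$ and \eqref{close},
\[
d+\varepsilon\le r_y-r_x\le(1+\delta/2)d+o(1).
\]
So for large $j$,
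\begin{equation}\label{theta}
d\ge\frac\varepsilon\delta,\qquad \frac1{1+\delta}\le\vartheta:=\frac d{r_y-r_x}\le1.
\end{equation}
We replace $d$ and $P$ by smooth functions touching them from above. Then $|\nabla P|=o(1)$, $\nabla^2P\le o(1)I$, and \eqref{dist} gives
\[
\nabla\rho(x)=e,\qquad \nabla\rho(y)=e+o(1).
\]
Thus $|\nabla v(x)|=g(r_x)$ and $|\nabla v(y)|=(1+o(1))g(r_y)$. By \eqref{C0}, $g(r_y)<2C_0v(y)$, so the definition of a barrier gives $v(y)>as_0$. Since $v(y)<v(x)\le1$, we have $[r_x,r_y]\subset J_a$.

\emph{Step 3: the Hessians.} Let $Y=\nabla^2(\rho-P)(y)$. By \eqref{dist}, for all $\xi,\eta$,
\begin{equation}\label{second}
Y(\eta,\eta)-\frac{|\eta^\perp-\xi^\perp|^2}{d}\le\nabla^2\rho(x)(\xi,\xi).
\end{equation}
For $\eta\perp e$ define $\mathcal K(\eta,\eta)=\sup_{t\in\R}Y(\eta+te,\eta+te)$. Taking $\xi=0$ shows that $\mathcal K$ is a finite quadratic form on $e^\perp$, with eigenvalues $k_2,\dots,k_n\le1/d$. Inequality \eqref{second} remains true with $\mathcal K$ in place of $Y$, for $\eta\perp e$. No $k_i$ equals $1/d$: otherwise take $\xi$ to be an eigenvector, $\eta=t\xi$, and let $t\to\infty$. Choosing $\eta=(I-d\mathcal K)^{-1}\xi^\perp$, we obtain
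\[
\nabla^2\rho(x)\ge\diag\Big(0,\frac{k_i}{1-dk_i}\Big),\qquad \nabla^2\rho(y)\le\diag(0,k_i)+o(1)I.
\]
Now put
\[
\kappa_i(r)=\frac{k_i}{1-\vartheta(r_y-r)k_i},\qquad r_x\le r\le r_y,
\]
so that $\kappa_i'=-\vartheta\kappa_i^2$, and define $\lambda(r)$ and $E(r)$ by \eqref{E}. Since $-\nabla^2v=S\,\nabla\rho\otimes\nabla\rho+g\nabla^2\rho$,
\begin{equation}\label{order}
-\nabla^2v(x)\ge\diag\lambda(r_x),\qquad -\nabla^2v(y)\le\diag\lambda(r_y)+o(1)I.
\end{equation}

\emph{Step 4: the contradiction.} The $k_i$ are bounded above by \eqref{theta}. They are then bounded below, because $\Delta v(y)\le0$ in \eqref{order}. So along a subsequence $d,r_x,r_y$ and the $k_i$ converge. By the equation at $y$ and \eqref{order}, the limiting data satisfy $\lambda(r_y)\in\Gamma_k$ and $E(r_y)\ge0$. The limiting $\kappa_i$ are finite on $(r_x,r_y]$. Lemma \ref{flow} gives $\lambda\in\Gamma_k$ and $E>0$ at the midpoint $(r_x+r_y)/2$.

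These are open conditions, so they hold at the midpoint for large $j$ as well. For such $j$ we apply Lemma \ref{flow} again and get $\lambda(r_x)\in\Gamma_k$ and $E(r_x)>0$. By \eqref{order},
\[
\sigma_k(-\nabla^2v(x))>f(r_x)=v(x)^p|\nabla v(x)|^q,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{lower}
Let $V$ be a barrier. Let $v_j\le1$ be solutions in balls $B_{R_j}(x_j)$ of manifolds $M_j$, with $R_j\to\infty$ and $v_j(x_j)\to1$. Then for $0<r<r_1-r_0$,
\[
\liminf_{j\to\infty}\ \min_{\overline{B_r(x_j)}}v_j\ge V(r_0+r),
\]
where the right side means $1$ if $r_0=-\infty$.
\end{corollary}

\begin{proof}
Apply $(*_a)$ with $x=x_j$ and $y\in\overline{B_r(x_j)}$. For $a$ close to $1$ it shows that the left side is at least $V_a(\rho_a(1)+r)=aV(V^{-1}(1/a)+a^\alpha r)$. Let $a\to1$.
\end{proof}

\section{Proof of theorems}\label{proofs}

If $\ell\le0$, the Liouville theorem follows from Lemma \ref{CY} by letting $R\to\infty$. From now on $\ell>0$. We select points by a variant of the doubling argument of \cite{PQS}.

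\begin{lemma}\label{pick}
Suppose that $M$ carries a nonconstant solution $v$. Then there are $s_*<1$, solutions $v_j$ on rescalings $M_j$ of $M$, and points $x_j$, such that
\[
v_j\le1\ \text{ in }B_j(x_j),\qquad v_j(x_j)\to1,\qquad \nabla v_j(x_j)\ne0,\qquad \inf_{M_j}v_j\le s_*.
\]
\end{lemma}

\begin{proof}
Fix $z_0$ with $\nabla v(z_0)\ne0$, and put $s_*=\inf v/v(z_0)<1$. Fix $j$. Given $z_i$, we stop if $v\le(1+1/j)v(z_i)$ in the ball of radius $jv(z_i)^{-\alpha}$ about $z_i$. Otherwise, since this ball is connected, it contains a point $z_{i+1}$ with $v(z_{i+1})>(1+1/j)v(z_i)$ and $\nabla v(z_{i+1})\ne0$. If we never stopped, the $z_i$ would form a Cauchy sequence with $v(z_i)\to\infty$. So we stop at some point $x_j$. Take $v_j=v/a$ with $a=(1+1/j)v(x_j)$, and multiply the metric by $a^{2\alpha}$.
\end{proof}

There are two ranges of $q$, followed by the critical curve.

\subsection{$0\le q<k$}\label{low}
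Here $p>0$. For $\Lambda\ge1$ and $r_0\ge0$, put $T=\Lambda(\tau+1)-1$ and $b=(T+1)(k-q)$. Define $V$, as long as it is positive, by
\begin{equation}\label{ode}
V(r)=1-\int_{r_0}^rg,\qquad r^bg(r)^{k-q}=\frac{k-q}{c_0\Lambda^{k-1}}\int_{r_0}^rs^{b+k-1}V(s)^p\,ds.
\end{equation}
Near $r_0$ this is a contraction in $\{\frac12\le V\le1\}$, uniformly for bounded $r_0$ and $\Lambda$. Further on it is a regular ordinary differential equation. So $V$ exists, is unique, and depends continuously on $(r_0,\Lambda)$. If $V$ vanishes at some $r_1$, then $V$ is $C^1$ up to $r_1$ and $g(r_1)>0$.

By \eqref{SQ}, $V$ satisfies \eqref{C1} with $\kappa=\Lambda/r$. Condition \eqref{C2} holds when $\Lambda>1$. If $r_0=0$, then
\begin{equation}\label{top}
V=1-A_\Lambda r^\beta+o(r^\beta),\qquad (\beta A_\Lambda)^{q-k}=c_0\Lambda^{k-1}(T+\beta),
\end{equation}
so $A_\Lambda<A_1$ for $\Lambda>1$.

Introduce
\[
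X=\frac{rg}V,\qquad W=\frac{rg'}g+T+1=\frac{r^kV^pg^{q-k}}{c_0\Lambda^{k-1}}>0,\qquad \theta=T+\beta-W.
\]
With a dot for $r\frac d{dr}$, we have
\begin{equation}\label{sys}
\dot X=X(\beta-\theta+X)\ge X(X-T),\qquad \dot\theta=W\big(pX-(k-q)\theta\big).
\end{equation}
In particular, if $X>T$ at some point, then $X$ increases and blows up at a finite radius, and $V$ vanishes there. Put
\[
p_T=\frac{(k-q)(T+\beta)+\beta}{T},\qquad D=pX-\frac{p_TT}{T+\beta}\,\theta.
\]
The number $p_T$ decreases in $T$, and \eqref{sub} says exactly that $p<p_\tau$. From \eqref{sys},
\begin{gather}
pX-(k-q)\theta=D+\frac{\beta\theta}{T+\beta},\label{D1}\\
\dot D=\Big(\frac p{p_T}X-(k-q)W\Big)D+p\Big(1-\frac p{p_T}\Big)X^2.\label{D2}
\end{gather}

\begin{lemma}\label{phase}
\begin{enumerate}
\item[(i)] If $r_0=0$, then $D$ has the sign of $p_T-p$. If $r_0>0$ and $p\le p_T$, then $D>0$.
\item[(ii)] If $p\le p_T$ and $D>0$, then $V$ vanishes at a finite radius.
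\item[(iii)] Condition \eqref{C3} holds wherever $D>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r_0=0$, then $X\to0$ and $W\to T+\beta$ as $r\to0$. So $D\to0$, and the coefficient of $D$ in \eqref{D2} has a negative limit. Integrating \eqref{D2} from $r=0$ gives the claim. If $r_0>0$, then $\theta\to-\infty$ as $r\to r_0$. So $D$ is positive at first, and stays positive by \eqref{D2}.

(ii) Suppose that $V>0$ for all $r$. Then $X\le T$. As long as $\theta\le0$ we have $\dot X\ge\beta X$, so $\theta$ is positive somewhere. From then on $\dot\theta\ge\beta W\theta/(T+\beta)$ by \eqref{D1}. Hence $\theta\to T+\beta$ and $W\to0$. Since $D>0$, we get $\liminf X\ge p_TT/p$. Then \eqref{D2} gives $\dot D\ge cD$ for large $r$, so $D\to\infty$. This contradicts $X\le T$.

(iii) Put $\chi=rg'/g=\beta-1-\theta$. Since $T\ge\tau$,
\[
\frac{r^2}{g^2}\Big(\frac n{n-k}(g')^2-gg''\Big)=\frac{\chi^2}{\tau+1}+\chi-\dot\chi
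\ge W\Big(\frac{\beta-1-\theta}{T+1}+pX-(k-q)\theta\Big).
\]
The last bracket is positive if $\theta\le0$. If $\theta>0$, then by \eqref{D1} it exceeds $\frac{\beta\theta}{T+\beta}-\frac\theta{T+1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $q<k$]
Let $p<p_\tau$. Choose $\Lambda>1$ with $p<p_T$, and $r_0=0$. By Lemma \ref{phase}, $V$ is a barrier, with any small $s_0$. Fix $A\in(A_\Lambda,A_1)$. By \eqref{top} we can fix $r\in(0,r_1)$ so small that
\begin{equation}\label{small}
V(r)^p>(A/A_1)^{k-q},\qquad V(r)>1-Ar^\beta.
\end{equation}
Suppose that there is a nonconstant solution, and take $v_j$ and $x_j$ from Lemma \ref{pick}. By Corollary \ref{lower}, $v_j\ge V(r)-o(1)$ on $\overline{B_r(x_j)}$.

The function $\varphi(s)=-As^\beta$ satisfies $\sigma_k[\varphi]=(A/A_1)^{k-q}|\varphi'|^q$. Consider the minimum of $v_j-\varphi(d(x_j,\cdot))$ over $\overline{B_r(x_j)}$. It is not attained at $x_j$, because $\nabla v_j(x_j)\ne0$. For large $j$ it is not attained at any other interior point, by Lemma \ref{test} and \eqref{small}. So it is attained on the boundary, and
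\[
V(r)-o(1)+Ar^\beta\le v_j(x_j)\le1.
\]
This contradicts \eqref{small}.

Now let $p\ge p_\tau$, and take $\Lambda=1$, $r_0=0$. Then $D\le0$, so $X<\tau$, and $V$ is positive for all $r$. As $r\to0$ we have $g\sim\beta A_1r^{\beta-1}$ and $rg'/g\to\beta-1$, with $\beta\ge2$. So $V(|x|)$ is $C^2$, and by \eqref{SQ} it is a nonconstant solution in $\R^n$.
\end{proof}

If $p=p_\tau$, $\Lambda=1$ and $r_0=0$, then $D\equiv0$ and $\dot X=\beta X(1-X/\tau)$. Together with \eqref{top}, this shows that $V$ is the function $U$ of Theorem \ref{crit}.

\subsection{$k\le q<2k$}
In this range we use a barrier with $r_0=-\infty$. Let $m=|p|+2$ and let $L$ be large. Define $V$ on $(-\infty,0]$ by
\[
g=-V'=L(1-V^m),\qquad V(0)=0,
\]
and take $s_0=\frac12$. Where $V\le\frac12$ we have $g\ge L/2\ge2C_0V$. Where $V>0$, the function $g'/g=LmV^{m-1}$ is positive and decreasing, which gives \eqref{C3}. Condition \eqref{C1} reads
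\[
c_0\kappa^{k-1}\big(LmV^{m-1-p}+(\tau+1)\kappa V^{-p}\big)=g^{q-k},
\]
and it defines a smooth function $\kappa>0$. Where $V\ge\frac12$ we have $\kappa\le CL^{(q-k)/k}$, and $(q-k)/k<1$. So for large $L$ the partial derivative of the bracket with respect to $V$,
\[
V^{-p-1}\big(Lm(m-1-p)V^{m-1}-p(\tau+1)\kappa\big),
\]
is positive. The left side also increases in $\kappa$. Since $V'<0$ and $g'>0$, it follows that $\kappa'>0$. Thus \eqref{C2} holds, and $V$ is a barrier.

\begin{lemma}\label{spread}
There are $\delta,r_*>0$, depending only on $n,k,p,q$, with the following property. If $v$ is a solution on a whole manifold, $\frac12\le s\le1$, $r\ge r_*$ and $v\ge s$ on $\overline{B_r(o)}$, then $v\ge s-r^{-\delta}$ on $\overline{B_{2r}(o)}$.
\end{lemma}

\begin{proof}
Write $d=d(o,\cdot)$. The function $\varphi_0=s(d/r)^{-\tau-1}$ tends to zero at infinity and has $\sigma_k[\varphi_0]<0$. By Lemma \ref{test}, $v-\varphi_0$ cannot have a negative minimum in $\{d\ge r\}$. Hence $v\ge\frac12 3^{-\tau-1}$ on $\overline{B_{3r}(o)}$.

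Choose $\delta>0$ with $(1+2\delta)(q-k)<k$, and let $\varphi=s-r^{\delta(d/r-3)}$ for $r\le d\le3r$. Then $\varphi<v$ where $d=r$ or $d=3r$. For large $r$,
\[
|\varphi'|\ge r^{-1-2\delta},\qquad -\varphi''=\frac{\delta\log r}{r}|\varphi'|.
\]
Therefore
\[
\frac{\sigma_k[\varphi]}{|\varphi'|^q}\le Cr^{(1+2\delta)(q-k)-k}\log r\longrightarrow0\quad\text{as }r\to\infty.
\]
At a negative minimum of $v-\varphi$ we would have $\frac123^{-\tau-1}\le v\le1$, and so $v^p\ge c>0$. For large $r$ this contradicts Lemma \ref{test}. Hence $v\ge\varphi$, and $\varphi\ge s-r^{-\delta}$ for $d\le2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $q\ge k$]
Suppose that there is a nonconstant solution, and take $v_j$, $x_j$ and $s_*$ from Lemma \ref{pick}. Fix $r\ge r_*$ with $r^{-\delta}/(1-2^{-\delta})<(1-s_*)/4$. By Corollary \ref{lower}, the minimum of $v_j$ over $\overline{B_r(x_j)}$ tends to $1$. Applying Lemma \ref{spread} with the radii $r,2r,4r,\dots$, we get
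\[
\inf_{M_j}v_j\ge1-o(1)-\frac{1-s_*}4.
\]
For large $j$ this contradicts $\inf v_j\le s_*$.
\end{proof}

\subsection{The critical curve}
\begin{proof}[Proof of Theorem \ref{crit}]
Here $p=p_\tau$. After scaling, $\max v=1$. Let $x_0$ be a boundary point of $\{v=1\}$ and put $d=d(x_0,\cdot)$. Every neighbourhood of $x_0$ contains points where $\nabla v\ne0$.

\emph{Step 1: $v\ge U(d)$.} Fix $r_0>0$ in \eqref{ode}. For $\Lambda=1$, Lemma \ref{phase} shows that $D>0$ and that $V$ vanishes, so $X(r_2)>\tau+1$ for some $r_2$. For $\Lambda>1$ close to $1$ we still have $X(r_2)>T$ and $D>0$ on $(r_0,r_2]$. Indeed $\theta<0$ near $r_0$, uniformly in $\Lambda$, and the rest is continuous dependence. Beyond $r_2$, $X$ increases and blows up, and $D\ge pX-p_TT>0$ because $p>p_T$. So $V$ is a barrier.

Corollary \ref{lower}, with $v_j=v$ and $x_j=x_0$, gives $v\ge V(r_0+d)$ where $d<r_1-r_0$. Let $\Lambda\to1$ and then $r_0\to0$.

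\emph{Step 2: equality holds at some point other than $x_0$.} Let $0<\varepsilon<1$ and $\varphi=(1-\varepsilon)U$. Then $\sigma_k[\varphi]=(1-\varepsilon)^{k-q}U^p|\varphi'|^q$. Take $x_1$ with $\nabla v(x_1)\ne0$, so close to $x_0$ that, by Step 1,
\[
v^p>(1-\varepsilon)^{k-q}U(d(x_1,\cdot))^p\quad\text{on }\overline{B_1(x_1)}.
\]
As in Subsection \ref{low}, the minimum of $v-\varphi(d(x_1,\cdot))$ over this ball is attained on its boundary. So $v\le1-(1-\varepsilon)(1-U(1))$ at some point at distance $1$ from $x_1$. Letting $x_1\to x_0$ and $\varepsilon\to0$, we find a point with $d=1$ and $v\le U(1)$.

\emph{Step 3: equality holds everywhere.} Let $w=v-U(d)\ge0$, and suppose that $w(\bar x)=0$ with $\bar x\neq x_0$. Then $|\nabla v(\bar x)|=|U'|>0$. At each $x$ near $\bar x$, the function $\tilde w=v-U(\tilde d)$ touches $w$ from above, and \eqref{dist} gives
\[
\nabla^2\tilde w\le\Sigma+\nabla^2v,\qquad \Sigma=\diag\big(-U'',|U'|/d,\dots,|U'|/d\big).
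\]
Let $(a^{ij})$ be the derivative of $\sigma_k^{1/k}$ at $\Sigma$. It is uniformly elliptic near $\bar x$. By concavity and $v\ge U$,
\[
a^{ij}\tilde w_{ij}\le\big(U^p|U'|^q\big)^{1/k}-\big(v^p|\nabla v|^q\big)^{1/k}\le C|\nabla\tilde w|.
\]
By the strong maximum principle in the form of Calabi \cite{Ca}, $w=0$ near $\bar x$. Since $M\setminus\{x_0\}$ is connected, $v=U(d)$ on $M$.

It follows that $d$ is $C^2$ away from $x_0$, and that $-\nabla^2v\le\Sigma$ there. Both matrices lie in $\Gamma_k$ and have the same $\sigma_k$, so they are equal. This means $\nabla^2(d^2/2)=I$. A complete manifold carrying a function whose Hessian is the metric is isometric to $\R^n$ \cite{Ta}. Undoing the scaling gives the stated formula.
\end{proof}

\end{document}
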